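\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\rest}{{\lfloor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title[Convexity and rectifiability in the plane]{Calder\'on-Zygmund kernels, convexity and rectifiability in the plane: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\C$ be a Borel set of positive and finite length. Chousionis, Mateu, Prat and Tolsa proved that $E$ is rectifiable if the singular integral with kernel $x^{2n-1}/|z|^{2n}$ is bounded in $L^2(\HH^1\rest E)$, or if the permutations of this kernel are integrable on $E^3$. We give a short, elementary and self-contained proof. It rests on two identities: one writes the permutations as the defect in a triangle inequality, and the other describes the effect of cutting a set at a random point. The theorem of David and L\'eger in the plane is not assumed; it is recovered as the case $n=1$.
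\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be a finite Borel measure in the plane and let $K$ be a continuous kernel on $\C\setminus\{0\}$ with $|K(z)|\le 1/|z|$. The singular integral $T$ with kernel $K$ is called bounded in $L^2(\mu)$ when the truncations
$$T_{\mu,\ve}f(z)=\int_{|z-w|>\ve}K(z-w)f(w)\,d\mu(w)$$
are bounded in $L^2(\mu)$ uniformly in $\ve>0$. For $K(z)=1/z$ this is the Cauchy transform. By a Lipschitz graph we mean the graph of a Lipschitz function $\R\to\R$ in some orthogonal system of coordinates. A set is rectifiable if countably many Lipschitz graphs cover $\HH^1$-almost all of it.

The passage from $L^2$ estimates to rectifiability goes through the Menger curvature $c(z_1,z_2,z_3)$, the inverse of the circumradius of a triangle. Melnikov \cite{Me} found that $c^2$ is the symmetrization of the Cauchy kernel. Melnikov and Verdera \cite{MV} used this to compare the $L^2(\mu)$ norm of the Cauchy transform of $\mu$ with $c^2(\mu)=\iiint c^2\,d\mu\,d\mu\,d\mu$. Mattila, Melnikov and Verdera \cite{MMV} then characterized the Ahlfors-David regular sets on which the Cauchy transform is bounded. General sets of finite length were treated by David and L\'eger.

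\begin{theorem}[\cite{Leger}]\label{DL}
A Borel set $E\subset\C$ with $0<\HH^1(E)<\infty$ and $c^2(\HH^1\rest E)<\infty$ is rectifiable.
\end{theorem}

The proofs of this theorem that we know are long. David's unpublished argument, which Hahlomaa \cite{Ha} extended to metric spaces, builds polygonal curves through nets of points at every scale. L\'eger constructs a Lipschitz graph by means of $\beta$-numbers, three stopping conditions, a Whitney extension and a Fourier estimate. Another proof is due to Tolsa \cite{To}.

Chousionis, Mateu, Prat and Tolsa \cite{CMPT} went beyond the Cauchy kernel. For an integer $n\ge1$ they considered the operator $T_n$ with kernel
$$K_n(z)=\frac{x^{2n-1}}{|z|^{2n}},\qquad z=(x,y)\in\C\setminus\{0\},$$
and its permutations
\begin{align*}
p_n(z_1,z_2,z_3)={}&K_n(z_1-z_2)K_n(z_1-z_3)+K_n(z_2-z_1)K_n(z_2-z_3)\\
&+K_n(z_3-z_1)K_n(z_3-z_2).
\end{align*}
We put $p_n=0$ when two of the points coincide, and $p_n(\mu)=\iiint p_n\,d\mu\,d\mu\,d\mu$. The purpose of this note is to give a short proof of their main theorem.

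\begin{theorem}[{\cite[Theorem 1.2]{CMPT}}]\label{mainthm}
Let $n\ge1$. A Borel set $E\subset\C$ with $0<\HH^1(E)<\infty$ is rectifiable under either of the following assumptions:
\begin{enumerate}
\item $p_n(\HH^1\rest E)<\infty$;
\item $T_n$ is bounded in $L^2(\HH^1\rest E)$.
\end{enumerate}
\end{theorem}

Since $p_1=c^2/4$, this contains Theorem \ref{DL}. The proof in \cite{CMPT} adapts the whole of L\'eger's scheme. As $p_n$ degenerates near the vertical direction when $n\ge2$, the scheme has to be run a second time in a family of small balls, and the resulting graphs have to be joined. The extensions in \cite{CP} and \cite{Ch} follow the same route. For $n=2$ one can instead combine Theorem \ref{DL} with an estimate of Chunaev, Mateu and Tolsa \cite{CMT}, which is proved by a corona decomposition.

The proof below uses none of these results, and it needs no $\beta$-numbers, dyadic cubes, Whitney extension or Fourier analysis. We first observe that $\ell(a,b)=1/K_n(b-a)$ behaves like a length for chords directed to the right, and that $p_n$ is exactly the normalized defect in the triangle inequality for $\ell$. We then refine a polygon by inserting vertices chosen at random according to $\mu$. An exact averaging identity bounds the total growth of its $\ell$-length in terms of the permutations. There is a single stopping rule: a chord is left alone when the mass it carries is small compared with its $\ell$-length. Steep chords have large $\ell$-length, so this rule controls density and slope together. The outcome is that a purely unrectifiable part of $E$ would have little mass in horizontal cones, and a classical lemma shows this to be impossible.

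Several ingredients are borrowed. Inserting vertices in a polygon and summing the defects in the triangle inequality is the method of Jones \cite{J}. Choosing the vertices by averaging, paying for the defects with curvature, and paying for regions of low density with length are ideas of David's proof as presented in \cite{Ha}, which is the closest predecessor of ours. The random splitting is modelled on Hoare's quicksort \cite{Ho}. Lemma \ref{mv} is due to Melnikov and Verdera, and Lemma \ref{bes} goes back to Besicovitch; we include their short proofs. We have not found the identity \eqref{defect}, or the argument of Sections \ref{secprel} and \ref{secmain}, in the literature. The second theorem of \cite{CMPT}, on uniform rectifiability, is not considered here.

Section \ref{secperm} contains the pointwise facts about $p_n$. In Section \ref{secred} we deduce Theorem \ref{mainthm} from an estimate for the mass of a cone, Proposition \ref{mainprop}. The averaging identity is proved in Section \ref{secprel}, the polygons are constructed in Section \ref{secmain}, and the proposition is obtained in Section \ref{secend}.

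Balls are closed, the coordinates of a point $z$ are written $x_z,y_z$, and $0\cdot\infty=0$. Apart from basic measure theory and the extension of real Lipschitz functions, we only quote the upper density bound \cite[Theorem 6.2]{Ma}: if $\HH^1(E)<\infty$, then
\begin{equation}\label{density}
\limsup_{r\to0}\frac{\HH^1(E\cap B(z,r))}{2r}\le1\qquad\text{for $\HH^1$-a.e. }z\in E.
\end{equation}

\section[Permutations of the kernels $K_n$]{Permutations of the kernels $K_n$: convexity and the triangle inequality}\label{secperm}

From now on $n$ is fixed and is dropped from $K_n$, $T_n$ and $p_n$. The function $g(t)=(1+t^2)^n$ is strictly convex and satisfies $g(t)\ge1+t^2$. When $x_u<x_v$ we set
$$\sigma(u,v)=\frac{y_v-y_u}{x_v-x_u},\qquad \ell(u,v)=\frac1{K(v-u)}=(x_v-x_u)\,g(\sigma(u,v)).$$

\begin{propo}\label{posperm}
If $x_a<x_z<x_b$, then
\begin{equation}\label{defect}
p(a,z,b)=\frac{\ell(a,z)+\ell(z,b)-\ell(a,b)}{\ell(a,z)\,\ell(z,b)\,\ell(a,b)}.
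\end{equation}
Moreover, $p\ge0$ on $\C^3$.
\end{propo}

\begin{proof}
Let $r_1,r_2,r$ be the horizontal widths of the chords $(a,z)$, $(z,b)$, $(a,b)$, let $\sigma_1,\sigma_2,\sigma$ be their slopes, and let $\ell_1,\ell_2,\ell$ be their $\ell$-lengths. As $K$ is odd,
$$p(a,z,b)=\frac1{\ell_1\ell}-\frac1{\ell_1\ell_2}+\frac1{\ell_2\ell},$$
which is \eqref{defect}. We have $r=r_1+r_2$ and
\begin{equation}\label{slopes}
r_1(\sigma_1-\sigma)+r_2(\sigma_2-\sigma)=0.
\end{equation}
So, with $D(s,t)=g(t)-g(s)-g'(s)(t-s)\ge0$,
\begin{equation}\label{convex}
\ell_1+\ell_2-\ell=r_1D(\sigma,\sigma_1)+r_2D(\sigma,\sigma_2)\ge0.
\end{equation}
Since $p$ is symmetric, and continuous on triples of distinct points, it follows that $p\ge0$ everywhere.
\end{proof}

\begin{lemma}\label{pointwise}
For each $L\ge2$ there is $C_1=C_1(n,L)$ with the following property. Suppose that $x_a<x_z<x_b$, $r=x_b-x_a$, $|\sigma(a,b)|\le L-1$ and $\diam\{a,z,b\}\le2Lr$.
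\begin{enumerate}
\item If $|\sigma(a,z)|\le L$ and $|\sigma(z,b)|\le L$, then
$$\ell(a,z)+\ell(z,b)-\ell(a,b)\le C_1r^3p(a,z,b).$$
\item Otherwise, $1\le C_1r^2p(a,z,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We keep the notation of the previous proof. In case (i) each of $\ell_1,\ell_2,\ell$ is at most $g(L)r$, and we apply \eqref{defect}.

For (ii), consider $D(s,t)/g(t)$ on the closed set $\{|s|\le L,\ |t-s|\ge1\}$. It is continuous and positive, and it tends to $1$ as $|t|\to\infty$, uniformly in $s$. Hence it is bounded below by some $\kappa=\kappa(n,L)>0$. Assume that $r_1\le r_2$, the other case being symmetric. By hypothesis one of $|\sigma_1-\sigma|$, $|\sigma_2-\sigma|$ exceeds $1$, and by \eqref{slopes} the first is at least as large as the second. So \eqref{convex} gives $\ell_1+\ell_2-\ell\ge\kappa r_1g(\sigma_1)=\kappa\ell_1$. Also $|\sigma_2|\le4L$, because $r_2\ge r/2$. By \eqref{defect},
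\[p(a,z,b)\ge\frac{\kappa}{\ell_2\,\ell}\ge\frac{\kappa}{g(4L)^2r^2}.\qedhere\]
\end{proof}

\section{Reductions}\label{secred}

We shall work with finite Borel measures $\mu$ on $\C$ such that
\begin{align}
\mu(A)&\le\diam A&&\text{for every Borel set }A,\label{growth}\\
\mu(\Gamma)&=0&&\text{for every Lipschitz graph }\Gamma.\label{null}
\end{align}
In particular, vertical lines are $\mu$-null. We associate with $\mu$ the symmetric function
$$P(u,v)=1+\int p(u,w,v)\,d\mu(w)\in[1,\infty].$$
The summand $1$ will force the mesh of our polygons to tend to zero. The truncated horizontal cone with vertex $a$ is
$$X(a,r)=\{w\in\C:\ |y_w-y_a|\le|x_w-x_a|\le r\}.$$
The next statement is proved in Sections \ref{secprel}--\ref{secend}.

\begin{propo}\label{mainprop}
For each $0<\lambda<1$ there is $\eta=\eta(n,\lambda)>0$ with the following property. Let $\mu$ be a finite measure satisfying \eqref{growth} and \eqref{null}, and let $G\subset X(a,r)$ be a Borel set such that
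\begin{equation}\label{small}
\int_GP(u,v)\,d\mu(v)\le\eta\qquad\text{for all }u\in G\cup\{a\}.
\end{equation}
Then $\mu(G)\le\lambda r$.
\end{propo}

Two known lemmas are needed to derive the theorem from it. The first is the computation of \cite{MV}.

\begin{lemma}\label{mv}
If $\mu$ is finite and satisfies \eqref{growth}, then
$$p(\mu)\le3\sup_{\ve>0}\|T_{\mu,\ve}1\|^2_{L^2(\mu)}+48\,\mu(\C).$$
\end{lemma}

\begin{proof}
We have
$$\|T_{\mu,\ve}1\|_{L^2(\mu)}^2=\iiint_{|u-v|>\ve,\ |u-w|>\ve}K(u-v)K(u-w)\,d\mu(u)\,d\mu(v)\,d\mu(w).$$
By symmetry, the part where $|v-w|>\ve$ is one third of the integral of $p$ over the triples whose mutual distances all exceed $\ve$. On the remaining part $|u-v|\le2|u-w|$, so its absolute value is at most
$$\int\mu(B(v,\ve))\int_{|u-v|>\ve}\frac{2\,d\mu(u)}{|u-v|^2}\,d\mu(v)\le2\ve\cdot\frac8\ve\,\mu(\C).$$
Here the inner integral was bounded by $\int_\ve^\infty4t^{-3}\mu(B(v,t))\,dt$. Since $p\ge0$, we may let $\ve\to0$ by monotone convergence.
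\end{proof}

The second lemma is the usual reason why purely unrectifiable sets have no tangents; compare \cite[Lemma 15.14]{Ma}, whose argument we follow.

\begin{lemma}\label{bes}
Let $\mu$ be finite and satisfy \eqref{null}, and let $A$ be a compact set of diameter $d$. If $\mu(A\cap X(a,r))\le\lambda r$ for all $a\in A$ and $0<r\le3d$, then $\mu(A)\le40\lambda d$.
\end{lemma}

\begin{proof}
For $a\in A$ let
$$h(a)=\sup\bigl\{|x_b-x_a|:\ b\in A,\ |y_b-y_a|\le\tfrac14|x_b-x_a|\bigr\}.$$
Any two points $a,b$ of $\{h=0\}$ satisfy $|x_b-x_a|\le4|y_b-y_a|$. So this set lies on a Lipschitz graph over the vertical axis, and is $\mu$-null.

If $h(a)>0$, pick $b$ as in the supremum with $t:=|x_b-x_a|>h(a)/2$, and put $I_a=(y_a-t/4,\,y_a+t/4)$. Let $w\in A$ with $y_w\in I_a$. Then $|x_w-x_a|\le2t$, as otherwise $w$ would be admissible in the supremum and $h(a)>2t$. Hence $|x_w-x_b|\le3t$. Both $|y_w-y_a|$ and $|y_w-y_b|$ are at most $t/2$, while one of $|x_w-x_a|$, $|x_w-x_b|$ is at least $t/2$. Therefore $w\in X(a,2t)\cup X(b,3t)$. If $\nu$ is the image of $\mu\rest A$ under $w\mapsto y_w$, this shows that $\nu(I_a)\le5\lambda t=10\lambda|I_a|$.

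The union $U$ of the intervals $I_a$ has length at most $2d$. Each compact subset of $U$ is covered by finitely many of them, and in a minimal such cover no point lies in more than two intervals. Thus $\mu(A)\le\nu(U)\le10\lambda\cdot2\cdot2d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Suppose that $E$ is not rectifiable. Remove from $E$ a countable union of Lipschitz graphs which covers as much of its measure as possible. What is left has positive measure and meets every Lipschitz graph in a null set. By \eqref{density} it contains a compact set $F_0$ of positive measure such that $\HH^1(E\cap B(z,r))\le3r$ for all $z\in F_0$ and $r\le\diam F_0$. Then $\mu=\frac13\HH^1\rest F_0$ satisfies \eqref{growth} and \eqref{null}.

We have $p(\mu)<\infty$. Under assumption (i) this holds because $p\ge0$. Under assumption (ii) it follows from Lemma \ref{mv}, by testing the operator on $\chi_{F_0}$. So $P(u,\cdot)\in L^1(\mu)$ for $\mu$-a.e.\ $u$. As $\mu$ has no atoms, for such $u$
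$$\int_{B(u,r)}P(u,v)\,d\mu(v)\to0\qquad\text{as }r\to0.$$
By Egorov's theorem the convergence is uniform on a compact set $F\subset F_0$ with $\mu(F)>0$.

Take $\lambda=1/200$. Since $\diam X(a,r)\le3r$, there is $r_0>0$ such that $G=F\cap X(a,r)$ satisfies \eqref{small} whenever $a\in F$ and $r\le r_0$. Proposition \ref{mainprop} gives $\mu(F\cap X(a,r))\le\lambda r$ for these $a$ and $r$. By Lemma \ref{bes}, $\mu(A)\le40\lambda\diam A$ for every compact $A\subset F$ of diameter at most $r_0/3$. The definition of Hausdorff measure now yields
$$\mu(F)\le40\lambda\,\HH^1(F)=120\lambda\,\mu(F)<\mu(F),$$
a contradiction.
\end{proof}

\section{Preliminaries for the proof of Proposition \ref{mainprop}}\label{secprel}

Fix $0<\lambda<1$ and a finite measure $\mu$ satisfying \eqref{growth} and \eqref{null}. The constants we shall use are
$$\delta=2^{-n-3}\lambda,\qquad L=\frac8\delta,\qquad M=1+\frac{2C_1}{\delta^2},\qquad\eta=\frac1{16M},$$
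where $C_1=C_1(n,L)$ comes from Lemma \ref{pointwise}. We write $u\prec v$ if $x_u<x_v$ and $|\sigma(u,v)|\le L$. This relation is transitive.

\begin{definition}
A \emph{cell} is a triple $Q=(a,b,S)$, where $a\prec b$ and $S$ is a Borel subset of the strip $\{w:x_a<x_w<x_b\}$ with
\begin{equation}\label{cell}
\diam(S\cup\{a,b\})\le2L(x_b-x_a).
\end{equation}
We call $a$ and $b$ the endpoints of $Q$, and we also write $S_Q$ for $S$.
\end{definition}

Condition \eqref{cell} is automatic if $a\prec w$ for all $w\in S$, or if $w\prec b$ for all $w\in S$. Indeed, $S\cup\{a,b\}$ then lies in an isosceles triangle whose longest side is vertical and has length $2L(x_b-x_a)$.

For a Borel set $S$ and a point $z$, put
$$S_z^-=\{w\in S:x_w<x_z\},\qquad S_z^+=\{w\in S:x_w>x_z\}.$$
Let $m_S(u,v)=m_S(v,u)$ be the $\mu$-measure of the part of $S$ lying strictly between the vertical lines through $u$ and $v$.

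\begin{definition}
For a Borel subset $S$ of the strip $\{w:x_a<x_w<x_b\}$, set
\begin{align*}
V(a,b,S)={}&\int_Sm_S(a,v)P(a,v)\,d\mu(v)+\int_Sm_S(b,v)P(b,v)\,d\mu(v)\\
&+\iint_{S\times S}P\,d\mu\,d\mu,\\
W(a,b,S)={}&\mu(S)^2P(a,b)+V(a,b,S).
\end{align*}
\end{definition}

Both quantities increase with $S$. The next lemma says that when $S$ is cut at a random point, $W$ drops on average by exactly $\mu(S)^2P(a,b)$.

\begin{lemma}\label{average}
For $a$, $b$ and $S$ as in the last definition,
$$\int_S\bigl[W(a,z,S_z^-)+W(z,b,S_z^+)\bigr]\,d\mu(z)=\mu(S)\,V(a,b,S).$$
\end{lemma}

\begin{proof}
Write $m=m_S$. For $z\in S$,
\begin{align*}
W(a,z,S_z^-)={}&m(a,z)^2P(a,z)+\int_{S_z^-}m(a,v)P(a,v)\,d\mu(v)\\
&+\int_{S_z^-}m(z,v)P(z,v)\,d\mu(v)+\iint_{S_z^-\times S_z^-}P\,d\mu\,d\mu,
\end{align*}
and $W(z,b,S_z^+)$ is the same sum of four terms with $b$ and $S_z^+$ in place of $a$ and $S_z^-$. We integrate in $z$, using Tonelli's theorem and the fact that vertical lines are null.

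Given $v\in S$, the points $z\in S$ with $v\in S_z^-$ form a set of measure $m(v,b)$. So the first two terms of $W(a,z,S_z^-)$ contribute
$$\int_S\bigl[m(a,v)+m(v,b)\bigr]m(a,v)P(a,v)\,d\mu(v),$$
and the bracket equals $\mu(S)$. In the same way the first two terms of $W(z,b,S_z^+)$ contribute $\mu(S)\int_Sm(b,v)P(b,v)\,d\mu(v)$.

The two third terms together contribute $\iint_{S\times S}mP\,d\mu\,d\mu$. Finally, given $u,v\in S$, the points $z\in S$ for which $u,v$ both lie in $S_z^-$ or both lie in $S_z^+$ form a set of measure $\mu(S)-m(u,v)$. So the two fourth terms contribute $\iint_{S\times S}(\mu(S)-m)P\,d\mu\,d\mu$. The total is $\mu(S)V(a,b,S)$.
\end{proof}

\section{The main step}\label{secmain}

This section is devoted to the following inequality.

\begin{lemma}\label{mainlemma}
Every cell $Q=(a,b,S)$ satisfies
$$\mu(S)\le\delta\,\ell(a,b)+M\,W(Q).$$
\end{lemma}

In other words, we must show that
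$$\Psi(Q):=\delta\,\ell(a,b)+M\,W(Q)-\mu(S)$$
is nonnegative. Given a cell $Q=(a,b,S)$, let
$$R=\{w\in S:\ a\prec w\prec b\}.$$
We say that $Q$ is \emph{active} if $\mu(R)>\delta\,\ell(a,b)$. For $z\in R$, the triples
$$Q_z^-=(a,z,R_z^-),\qquad Q_z^+=(z,b,R_z^+)$$
are cells, by the observation following \eqref{cell}.

\begin{lemma}\label{step}
Let $Q=(a,b,S)$ be a cell with $W(Q)<\infty$.
\begin{enumerate}
\item If $Q$ is not active, then $\Psi(Q)\ge0$.
\item If $Q$ is active, there is $z\in R$ such that
$$\Psi(Q_z^-)+\Psi(Q_z^+)\le\Psi(Q)-\mu(S)^2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=x_b-x_a$, $\sigma=\sigma(a,b)$, $\ell=\ell(a,b)$ and $e=\mu(S)^2P(a,b)$. If $\mu(S)\le\delta\ell$, then $Q$ is not active and $\Psi(Q)\ge0$. So we assume that $\mu(S)>\delta\ell$. By \eqref{growth} and \eqref{cell},
$$\delta r(1+\sigma^2)\le\delta\ell<\mu(S)\le2Lr.$$
Hence $r\le\mu(S)/\delta$ and $\sigma^2\le2L/\delta=L^2/4$. In particular $|\sigma|\le L-1$, and Lemma \ref{pointwise} applies to every $z\in S$. Integrating its part (ii) over $S\setminus R$, we get
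\begin{equation}\label{loss}
\mu(S)-\mu(R)\le C_1r^2P(a,b)\le C_1\delta^{-2}e.
\end{equation}
If $Q$ is not active, this gives $\mu(S)\le\delta\ell+C_1\delta^{-2}e\le\delta\ell+MW(Q)$, which proves (i).

Now let $Q$ be active, so that $\mu(R)>\delta r$, and let $\mathbb E$ denote the average over $z\in R$ with respect to $\mu$. Part (i) of Lemma \ref{pointwise} yields
\begin{equation}\label{length}
\delta\,\mathbb E\bigl[\ell(a,z)+\ell(z,b)-\ell\bigr]\le\frac{\delta\,C_1r^3P(a,b)}{\mu(R)}\le C_1r^2P(a,b)\le C_1\delta^{-2}e.
\end{equation}
By Lemma \ref{average}, applied to $R$,
\begin{equation}\label{gain}
\mathbb E\bigl[W(Q_z^-)+W(Q_z^+)\bigr]=V(a,b,R)\le V(a,b,S)=W(Q)-e.
\end{equation}
Since $\mu(R_z^-)+\mu(R_z^+)=\mu(R)$, the estimates \eqref{loss}, \eqref{length} and \eqref{gain} combine to give
$$\mathbb E\bigl[\Psi(Q_z^-)+\Psi(Q_z^+)\bigr]\le\Psi(Q)+2C_1\delta^{-2}e-Me=\Psi(Q)-e.$$
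Some $z\in R$ does at least as well as the average, and $e\ge\mu(S)^2$ because $P\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mainlemma}]
Let $Q_0$ be the given cell. We may assume that $W(Q_0)<\infty$ and, by Lemma \ref{step}(i), that $Q_0$ is active. Put $\cA_0=\{Q_0\}$. Given $\cA_k$, split each of its cells in two as in Lemma \ref{step}(ii). The new cells again have finite $W$. Let $\cA_{k+1}$ consist of those which are active, and set
$$\Psi_k=\sum_{Q\in\cA_k}\Psi(Q),\qquad U_k=\bigcup_{Q\in\cA_k}S_Q.$$
The union is disjoint and $U_{k+1}\subset U_k$. By both parts of Lemma \ref{step} and the definition of $\Psi$,
\begin{equation}\label{monotone}
\Psi_{k+1}\le\Psi_k-\sum_{Q\in\cA_k}\mu(S_Q)^2,\qquad\Psi_k\ge-\mu(U_k)\ge-\mu(\C).
\end{equation}
So $\Psi_k$ decreases to a finite limit, and $\sum_{Q\in\cA_k}\mu(S_Q)^2\to0$.

Each splitting inserts between two consecutive endpoints $a\prec b$ a point $z$ with $a\prec z\prec b$. By induction and transitivity, the endpoints of all the cells in the construction are totally ordered by $\prec$. They therefore lie on the graph $\Gamma$ of an $L$-Lipschitz function $\R\to\R$. An active cell $Q=(a,b,S)$ satisfies $x_b-x_a\le\mu(S)/\delta$, so by \eqref{cell} every point of $S$ is within distance $2L\mu(S)/\delta$ of $\Gamma$. For $Q\in\cA_k$ these distances tend to $0$ uniformly as $k\to\infty$. Since $\Gamma$ is closed, $\bigcap_kU_k\subset\Gamma$, and \eqref{null} shows that $\mu(U_k)\to0$. By \eqref{monotone},
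\[\Psi(Q_0)=\Psi_0\ge\lim_{k\to\infty}\Psi_k\ge0.\qedhere\]
\end{proof}

\section{Proof of Proposition \ref{mainprop}}\label{secend}

Let $G\subset X(a,r)$ satisfy \eqref{small}. Put $H=G_a^+$ and $m=\mu(H)$. Every $w\in H$ has $|\sigma(a,w)|\le1$. So for each $b\in H$ the triple $(a,b,H_b^-)$ is a cell, and $\ell(a,b)\le2^nr$. By \eqref{small}, each of the three terms of $V(a,b,H_b^-)$ is at most $m\eta$. Lemma \ref{mainlemma} then gives
$$\mu(H_b^-)\le2^n\delta r+M\bigl(m^2P(a,b)+3m\eta\bigr).$$
We integrate over $b\in H$. The left side gives $m^2/2$, by symmetry and because vertical lines are null. Using \eqref{small} once more, we obtain
$$\frac{m^2}2\le2^n\delta rm+4M\eta\,m^2=2^n\delta rm+\frac{m^2}4.$$
Hence $\mu(G_a^+)=m\le2^{n+2}\delta r=\lambda r/2$. The same argument with $H=G_a^-$ and the cells $(b,a,H_b^+)$ gives $\mu(G_a^-)\le\lambda r/2$. Therefore $\mu(G)\le\lambda r$. This proves Proposition \ref{mainprop}, and with it Theorem \ref{mainthm}. \qed

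\begin{rem}
The only properties of $g$ that we used are that it is $C^1$ and strictly convex, and that $g(t)\ge1+t^2$. For any such $g$, define $K(x,y)=1/(x\,g(y/x))$ for $x\ne0$ and $K(0,y)=0$. This kernel is odd and satisfies $|K(z)|\le|x|/|z|^2$, so it is continuous on $\C\setminus\{0\}$. Theorem \ref{mainthm} holds for it with the same proof, once $2^n$, $g(L)$ and $g(4L)$ are replaced by the maxima of $g$ on $[-1,1]$, $[-L,L]$ and $[-4L,4L]$. Examples are the kernels $x|x|^{s-1}/|z|^{s+1}$ for real $s\ge1$.
\end{rem}

\end{document}
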